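# A Constant-Depth Batch-Dynamic Data Structure for the Closest Pair Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a parallel batch-dynamic data structure for the closest pair problem that processes every batch in constant depth. On a set of $n$ points, a batch of $m$ insertions and deletions takes $O(m(1+\log((n+m)/m)))$ amortized expected work. Wang, Yu, Gu, and Shun obtained this work bound with $O(\log(n+m)\log^*(n+m))$ depth with high probability. Our depth bound holds in the worst case, and the data structure occupies linear space. While a batch runs, constant depth uses working memory that exceeds linear by a logarithm iterated any fixed number of times. With linear working memory, the depth is $O(\log^*(n+m))$.

We also prove two lower bounds, in a model that allows randomization, grids, and hashing. The work bound is optimal for every batch size. Amortization is necessary for constant depth, since without it the depth must be at least inverse-Ackermann.

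## 1 Introduction

Finding the two nearest points of a set is one of the oldest tasks in computational geometry. It is a subroutine in collision detection, agglomerative clustering, and greedy matching [10]. These applications modify their input repeatedly, often many points at a time.

Let $S$ be a set of $n$ points in $\mathbb R^k$ under an $L_t$-metric, where $k$ is a constant and $1\le t\le\infty$. A **batch** inserts a set $I$ of new points and deletes a set $D\subseteq S$, both given by their coordinates. Its size is $m=|I|+|D|\ge1$. A **parallel batch-dynamic** data structure reports the closest pair of $S$ after each batch. We write

$$W(n,m)=m\left(1+\log\frac{n+m}{m}\right).$$

Sequentially, a single update takes $O(\log n)$ time [2, 13]. The best parallel result that we know of is by Wang, Yu, Gu, and Shun [24]. They process a batch in $O(W(n,m))$ amortized expected work and $O(\log(n+m)\log^*(n+m))$ depth with high probability. Their algorithm passes through the levels of the sparse partition of Golin et al. [13] in order, and maintains a binary heap on each level. Both components have logarithmic depth. Appendix D discusses other related work.

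Our main result (Theorem 6) keeps the work bound and reduces the depth to $O(1)$. It uses no heaps. Points that cannot belong to the closest pair are *frozen* in static hash tables, all of which a batch can probe at once. The closest pair of the other points is recomputed from scratch. When a batch destroys several tables, we do not rebuild them all. Each batch tries to build only one, and a potential argument shows that the delay costs a constant factor. To make this work, we design a set representation that can be filtered and shrunk in constant depth and linear expected work.

We then prove that $\Omega(W(n,m))$ amortized work is necessary (Theorem 13). We also prove that achieving this work on each individual batch forces depth $\Omega(\alpha(n+m))$, where $\alpha$ is the inverse Ackermann function (Theorem 14). Both bounds hold for real coordinates and for algorithms whose instructions each examine a constant number of points. This class includes the algorithms of [13, 24] and ours.

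We do not settle whether constant depth is possible with strictly linear working memory. Our results are theoretical, and the constants grow at least exponentially in $k$.

## 2 The Layered Partition Data Structure

The data structure is a relaxation of the sparse partition [13], which derives from the sieve of Khuller and Matias [15].

### 2.1 Layered Partition

We order pairs of points by distance, break ties lexicographically by coordinates, and denote this order by $\prec$. The symbol $\infty$ is larger than every pair. The closest pair is the least pair, so it is unique. For $p\in X$, let $e_X(p)$ be the least pair in $X$ that contains $p$, or $\infty$ if $X=\{p\}$. Define

$$Z(X,w)=\{p\in X: e_X(p)\preceq w\}.$$

A **layered partition** consists of integers $0\le a\le L$ and a partition of $S$ into an **active set** $A$ and **layers** $F_{a+1},\dots,F_L$. Points in layers are **frozen**. Layer $i$ has a **witness** $w_i$ and an **age**, which is the number of updates since the layer was created. We maintain two invariants.

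- **(I1)** Each $w_i$ is $\infty$ or a pair of points of $S$, and $w_{a+1}\preceq\dots\preceq w_L\preceq w_{L+1}:=\infty$.
- **(I2)** Every $p\in F_i$ satisfies $e_S(p)\succ w_i$.

No point is required to be frozen. We will use the following standard packing bound.

**Lemma 1.** *For $q\in X$, at most $3^k$ points $p\ne q$ have $e_X(p)=\{p,q\}$.*

*Proof.* Put $q$ at the origin. Two such points satisfy $\|p\|\le\|p'\|\le\|p-p'\|$, after swapping them if necessary. Hence
$$\left\|p-\tfrac{\|p\|}{\|p'\|}p'\right\|\ge\|p-p'\|-(\|p'\|-\|p\|)\ge\|p\|.$$
So the unit vectors $p/\|p\|$ are at distance at least $1$ from each other. The open balls of radius $1/2$ around them are disjoint and lie in a ball of radius $3/2$. ∎

### 2.2 A Grid-Based Implementation

For a pair $w$ at distance $d$, let $G(w)$ be the grid with boxes of side $d/(2k)$. The **neighborhood** of a point $q$ consists of the $(4k+1)^k$ boxes whose indices differ from those of $q$'s box by at most $2k$ in each coordinate. Then:

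- **(G1)** Two points in the same box form a pair $\prec w$.
- **(G2)** If $\{p,q\}\preceq w$, then $p$ lies in the neighborhood of $q$.

Fix a power of two $\gamma\ge 8(1+3^k)$, and let $C=32\gamma$ and $\mu=256C$. We store $F_i$ in a hash table of $\mu2^i$ cells, keyed by box ID in $G(w_i)$. The table has no collisions, so a lookup reads one cell. A layer with witness $\infty$ is empty and is never probed.

### 2.3 Obtaining the Closest Pair

**Lemma 2.** *If $w\preceq w_{a+1}$, then $Z(S,w)=Z(A,w)$. If $|S|\ge2$, then $S$ and $A$ have the same closest pair.*

*Proof.* If $w_{a+1}=\infty$, then $A=S$. Otherwise, by the invariants, no pair $\preceq w_{a+1}$ contains a frozen point. The closest pair is such a pair by (I1). ∎

## 3 Computational Model

As in [24], we use the work-depth model with arbitrary concurrent writes, in which starting a parallel loop takes constant depth. Tasks run synchronously, and loops may be nested. Write conflicts are resolved without knowledge of future random choices. Words have $\Omega(\log(n+m))$ bits. It takes constant time to draw a random integer, compare two distances, or compute a box ID. As usual for hashed grids, a box ID fits in $O(1)$ words.

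A task can allocate or free $s$ zeroed words in $O(s)$ work and constant depth. A batch may also use uninitialized **scratch** memory, where it does work only for the cells that it touches. The **working memory** of a batch is all memory in use while it runs, including untouched scratch.

The model does not charge depth for assigning processors and addresses. Doing so by a prefix sum at every step turns our constant depth into $O(\log(n+m))$, which still improves on [24].

We analyze an arbitrary fixed sequence of batches. This also covers an adversary who sees the answers, because they are determined by $S$. Appendix A lists the parallel primitives that we use.

## 4 Parallel Batch-Dynamic Data Structure

A parameter $\lambda\ge2$, which may vary between batches, controls the working memory. Let

$$\Delta=\max\{1,\ \log^*(n+m)-\log^*\lambda\}.$$

We store $A$ in an *$a$-bag*. A $j$-bag, described in Section 5, stores any set $X$ in $O(2^j+|X|)$ space and is efficient when $|X|=O(2^j)$. Section 5 also provides a *size test* with a threshold $\theta$. On a set of size $x$, it rejects with probability at most $4x/\theta$. If $x>\theta$, it accepts with probability at most $e^{-\sqrt\theta/30}$.

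**Algorithm 1: Batch Update**

Update$(I,D)$:

1. Add $m$ to the age of each layer. Call layer $i$ *stale* if its age exceeds $2^i$ or, failing that, if $w_i$ contains a point of $D$. Let $j$ be the highest stale layer, or $j=a$ if there is none.
2. For all $q\in D$ and $i>j$ in parallel, erase $q$ from $F_i$ if it is there.
3. For all $q\in I$ and $i>j$ in parallel, look up the neighborhood of $q$ in $F_i$. Move each point $p$ with $\{p,q\}\preceq w_i$ from $F_i$ to an array $P$.
4. Convert $A$ to a $j$-bag. Add $F_{a+1},\dots,F_j$ and $P$ to it, remove $D$, and add $I$. Discard these layers and set $a:=j$.
5. Compute the closest pair of $A$, and store and report it.
6. If $j\ge1$, call Freeze$(j)$.

Freeze$(j)$:

7. Form $R$ by sampling each point of $A$ independently with probability $1/(\gamma2^j)$. Let $w$ be the least of $w_{j+1}$ and the values $e_A(p)$ for $p\in R$.
8. With a new hash function, hash the points of $A\setminus Z(A,w)$ by their boxes in $G(w)$ into $\mu2^j$ cells. Let $F$ be the set of points that are alone in their cells.
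9. Run the size test on $A\setminus F$ with $\theta=C2^j$. If it rejects, return.
10. Create layer $j$ with $F_j:=F$, $w_j:=w$, and age $0$. Set $A:=A\setminus F$ and $a:=j-1$, and convert $A$ to an $a$-bag.

**Resets.** Let $n_0$ be the size of $S$ after the last reset, and let $L=\lceil\log(n_0+1)\rceil$. Initially $S$ is empty and $n_0=L=a=0$. If a batch takes the number of updates since the last reset above $n_0/2$, we handle it by a reset instead of Algorithm 1. We run Line 4 on all layers, with $j=\lceil\log(2^L+m)\rceil$ and $P=\emptyset$. We then recompute $n_0$ and $L$, set $a:=L$, convert $A$ to an $L$-bag, and run Line 5. In particular, the first batch constructs the data structure. Between batches, $2^L=\Theta(|S|+1)$ and $|S|\le2^{L+1}$.

**Correctness.** Line 1 ensures that no surviving witness loses a point. Deletions can only increase $e_S(p)$. By (G2), Line 3 thaws every point for which an insertion would violate (I2). So the invariants hold after Line 4, and Line 5 is correct by Lemma 2. In Freeze we have $w\preceq w_{j+1}$, so Lemma 2 shows that $F$ is disjoint from $Z(S,w)$. The new layer therefore satisfies both invariants. This holds for every outcome of the random choices.

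**Analysis.** We first bound the size of the active set. Call layer $i$ **faulty** if more than $C2^i$ points stayed active when it was created. For a given batch, let $B=2^i$ if $i$ is the highest faulty layer at its start, and let $B=0$ if there is none.

**Lemma 3.** *For every constant $c\ge1$, $E[B^c]=O(1)$. At the start of a batch, and again after Line 4 of Algorithm 1, either $|A|\le4C2^a$, or both $2^a\le B$ and $|A|\le4CB$.*

*Proof.* If layer $i$ exists at the start of a batch, it was created in one of the previous $2^i+1$ batches. Each of them creates a faulty layer $i$ with probability at most $e^{-2^{i/2}/30}$. Hence
$$E[B^c]\le\sum_i 2^{ci}(2^i+1)e^{-2^{i/2}/30}=O(1).$$

If $q$ thaws $p\in F_i$, then $\{p,q\}\preceq w_i\prec e_S(p)$ for the old set $S$. Thus $e_{S\cup\{q\}}(p)=\{p,q\}$, and by Lemma 1 each insertion thaws at most $3^k$ points over all layers.

Let $U_i=S\setminus(F_{i+1}\cup\dots\cup F_L)$. If layer $i+1$ exists and is not faulty, then $|U_i|\le C2^{i+1}$ held when it was created. Since then, at most $2^{i+1}$ insertions have each added at most $1+3^k\le C$ points. So $|U_i|\le4C2^i$. This bound also holds for $i=L$.

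Now $A=U_a$. If $|A|>4C2^a$, then layer $a+1$ is faulty. The bound then applies to the highest faulty layer $i$, and $A\subseteq U_i$. ∎

The layered partition depends only on the samples, hash functions, and size tests chosen in Lines 7–9. We call these choices, over all earlier batches, the **history**. The history determines $j$ and $B$.

**Lemma 4.** *Given the history, Algorithm 1 takes $O(W(n,m)+2^j+B^c)$ expected work, and a reset takes $O(n+m+B^c)$ expected work, for a constant $c$. Both take $O(\Delta)$ depth.*

*Proof.* There are $O(\log(n+2))=O(W(n,m))$ layers. Only those with $2^i\ge m$ can pass the age check in Line 1, and there are $O(W(n,m)/m)$ of these. Lines 1–3 spend $O(m)$ work on each of them. In Line 3, a concurrent write assigns each thawed point to one $q\in I$. Then $3^k$ rounds of concurrent writes place the points assigned to $q$ in $3^k$ cells reserved for $q$. So Lines 1–3 take constant depth, and $P$ has length $3^km$.

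We have $m\le2^{j+1}$, because either layer $j+1$ survives or $j=L$. Thus the arrays added in Line 4 have total length $O(2^j)$. To remove $D$, we group the points of the bag and of $D$ by their boxes in the grid of the previous closest pair (Lemma 9). By (G1), two such points share a box only if they are equal. If there was no previous pair, the removal is trivial.

By Lemmas 3 and 7, the conversion in Line 4 takes $O(2^j+B^3)$ expected work. In Line 7, each sampled point computes a minimum over the bag. Everything else is a constant number of applications of Lemmas 7–10. If $|A|\le4C2^j$ after Line 4, then $E|R|=O(1)$, and these steps take $O(2^j)$ expected work. Otherwise their expected work is polynomial in $2^j+|A|=O(B)$.

A reset uses the same operations with $2^j=\Theta(n+m)$. Its last conversion takes $O(n+m)$ expected work, since the new set has at most $2^L$ points. ∎

A layer should outlast enough updates to pay for its destruction. For a call to Freeze$(j)$, consider the longest run of subsequent batches with total size at most $2^j$. Let $D^*$ be the set of points that they delete. Call the new layer **fragile** if $e_A(p)$ contains a point of $D^*$ for some $p\in R$. This notion is used only in the analysis.

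**Lemma 5.** *Given the history, Freeze$(j)$ creates a fragile layer with probability at most $1/8$. If $|A|\le4C2^j$, it creates a layer with probability at least $1/2$.*

*Proof.* By Lemma 1, at most $(1+3^k)2^j$ points $p$ have a point of $D^*$ in $e_A(p)$. A union bound gives the first claim.

List the points of $A$ in increasing order of $e_A(p)$. At most two points share a value, so $Z(A,w)$ ends at most one position after the first sampled point. Hence
$$E|Z(A,w)|\le\gamma2^j+1\le C2^j/16.$$
The other points lie in distinct boxes by (G1). The expected number of them that collide in Line 8 is at most $|A|^2/(\mu2^j)\le C2^j/16$. So $E|A\setminus F|\le\theta/8$, and the test rejects with probability at most $1/2$. ∎

We can now state and prove our bounds.

**Theorem 6.** *The data structure always reports the closest pair, and it occupies $O(n+1)$ space between batches. Starting from the empty set, a batch of size $m$ on $n$ points takes $O(W(n,m))$ amortized expected work, $O(\Delta)$ worst-case depth, and $O(\lambda(n+m))$ expected working memory.*

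*In particular, the depth is $O(1)$ if $\lambda$ is the logarithm of $n+m$ iterated any fixed number of times, and it is $O(\log^*(n+m))$ if $\lambda=2$.*

*Proof.* The tables and the bag have total size $O(2^L+n)$. Lemma 4 gives the depth. Together with Lemma 3, it also shows that any single batch takes $O(n+m)$ expected work. This bounds the memory that the batch allocates, and Lemmas 9 and 3 bound its scratch.

For the amortized work, we use the potential
$$\Phi=2^a+\sum_{i>a}\mathrm{age}_i+\sum_{i>a,\ i\text{ fragile}}2^i .$$

We claim that Lines 1–4 increase $\Phi$ by $O(W(n,m))$. The ages of the surviving layers grow by that much in total. If $j>a$, the first term also rises to $2^j$, and there are two cases.

- The age of layer $j$ exceeded $2^j$. Then its old age, which leaves the potential, was more than $2^j-m$.
- Its age is at most $2^j$, and $w_j$ contains a point of $D$. Since $w_{j+1}$ contains no such point, $w_j\ne w_{j+1}$. The value $w_{j+1}$ has not changed since layer $j$ was created, so $w_j$ was $e_A(p)$ for a sampled point $p$. Thus layer $j$ is fragile, and its term $2^j$ leaves the potential.

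This proves the claim.

Now let $j\ge1$. If $|A|\le4C2^j$, then by Lemma 5 the expected change of $\Phi$ in Freeze is at most
$$-\tfrac12\cdot2^{j-1}+\tfrac18\cdot2^j=-2^j/8.$$
Otherwise $2^j\le B$, and the change is at most $B$. In every case, including $j=0$, the expected change over the batch, given the history, is at most $O(W(n,m)+B)-2^j/8$. A constant multiple of $\Phi$ therefore pays for the term $2^j$ in Lemma 4. By Lemma 3, the terms in $B$ contribute $O(1)$ in expectation.

Finally, suppose that a reset ends a period of $u>n_0/2$ updates. Its expected work and the new potential $2^L$ are both $O(u)$, which is $O(1)$ per update. The potential is positive and starts at $1$, so summing over the batches proves the theorem. ∎

## 5 Parallel Bags

The active set shrinks repeatedly, and the cost of scanning it must shrink with it. Packing it into a shorter array by prefix sums takes too much depth. We instead scatter it into small buckets, within which quadratic work is affordable.

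Each point receives a random bit string as its **label** when it enters the active set. A **$j$-bag** is an array of $2^j$ buckets. Bucket $u$ is an array, at least half full, of the points whose labels begin with the $j$-bit string $u$.

Points enter from an array that may have gaps. We pad this array to length $2^\ell\ge\max\{2,2^j\}$ and draw a random odd $x$ and a random $y$ modulo $2^\ell$. We move cell $s$ to position $(xs+y)\bmod2^\ell$. A point's label is its new position, written with $\ell$ bits, followed by independent random bits. This is the multiplicative hashing of [7] with an added shift. Since the map is a permutation, each bucket finds its new points in a known segment of the array.

**Lemma 7.** *Let $X$ be stored in a $j$-bag. The following operations take constant depth.*

1. *Filtering $X$, computing a minimum over $X$, and adding an array of length $O(2^j)$. Each takes $O(2^j+|X|^2/2^j)$ expected work.*
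2. *Converting to a $j'$-bag. This takes $O\big(2^{\max(j,j')}(1+|X|/2^{\min(j,j')})^2\big)$ expected work. If $j'\ge j$, the work is also $O(2^{j'}+|X|^3)$.*

The next two lemmas take the place of exact counting and of parallel dictionaries.

**Lemma 8 (size test).** *Given an integer $\theta\ge1$, any $x$ tasks can run a test in constant depth and $O(x+\theta)$ work that rejects with probability at most $4x/\theta$. If $x>\theta$, it accepts with probability at most $e^{-\sqrt\theta/30}$.*

**Lemma 9 (grouping).** *Suppose we are given $N=O(n+m)$ and $x$ keys of $O(1)$ words, held in arrays or bags of total size $O(N+x)$. In $O(\Delta)$ depth we can link each key to a new record, so that two keys share a record exactly when they are equal.*

*If $x\le N$, this takes $O(N)$ expected work and $O(\lambda N)$ expected scratch. For any $x$, the expected work is polynomial in $N+x$ and the scratch is $O(\lambda N+N\log N)$.*

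These give the geometric operations of Lines 5 and 8.

**Lemma 10.** *Given $X$ in a $j$-bag, we can compute $Z(X,w)$ for a given $w$, and the closest pair of $X$, in $O(\Delta)$ depth. The expected work is $O(2^j)$ if $|X|\le4C2^j$, and it is always polynomial in $2^j+|X|$. Scratch is used only by $O(1)$ calls to Lemma 9 with $N=O(2^j)$.*

We prove Lemmas 7–9 in Appendix B and Lemma 10 in Appendix C.

## 6 Lower Bounds

**Model.** An algorithm may compute freely with words of any fixed length, and may use any amount of memory. It accesses the real coordinates only through a finite set of instructions. Each instruction maps at most $\kappa=O(1)$ points and $O(1)$ words to a word, by an arbitrary function. Distance comparisons and box IDs are examples. The algorithm may be randomized but must always answer correctly. The bounds do not apply when the coordinates are restricted to bounded integers.

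**Inputs.** On the first coordinate axis, place $u_i$ at $10i$ and $v_i$ at $10i+1+x_i$, for distinct **keys** $x_1,\dots,x_N\in(0,1)$. The closest pair is $\{u_i,v_i\}$ for the least key whose point $v_i$ is present. Batches list their points by index, and we fix a rule for write conflicts. The first step is a Ramsey argument in the style of [18].

**Lemma 11.** *There are $N$ values such that, whenever the keys are a permutation of them, each instruction can be simulated by $O(1)$ simultaneous comparisons of keys.*

*Proof.* Assume $N\ge\kappa$. There are finitely many calls, each specified by an instruction, its points, and its words. Associate with each call $\kappa$ keys that include all those it depends on. Color each $\kappa$-subset of $\{1/2,1/3,\dots\}$ by the answers to all calls, under each of the $\kappa!$ orders in which its values can be assigned to the call's keys. There are finitely many colors, so Ramsey's theorem gives an infinite homogeneous set. On this set, an answer depends only on the order of $\kappa$ keys. ∎

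It therefore suffices to count comparisons.

**Lemma 12.** *Suppose that all $v_i$ have been inserted, and that every deleted key is smaller than every remaining key. When the algorithm answers, each remaining key except the least has been compared with a smaller remaining key.*

*Proof.* If some key has not, move it in the order to just below the least remaining key. No comparison changes and the same indices are deleted. So the algorithm gives the same answer, which is now wrong. ∎

**Theorem 13.** *For all $1\le m\le n$ and every algorithm in this model, some sequence of batches of size $m$, on sets of between $n$ and $2n$ points, takes $\Omega(W(n,m))$ expected work per batch on average. This holds even if preprocessing the initial set is free.*

*Proof.* Let $K=\lfloor n/m\rfloor$ and $N=Km$, and order the keys uniformly at random. Start with $u_1,\dots,u_n$ and insert $v_1,\dots,v_N$ in $K$ batches. Divide the sorted keys into $K$ **blocks** of size $m$, and delete the blocks in increasing order, one per batch.

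Fix the random choices of the algorithm. For each comparison, record two bits: its outcome, and whether its keys lie in the same block. We claim that this record determines the blocks.

A decoder simulates the algorithm from the record. Whenever the next block is needed, the algorithm has just reported the least key of that block. By Lemma 12, each other key of the block has been compared with a smaller key of the block. So the block is the connected component of the reported key in the graph of same-block comparisons made so far. The decoder can thus supply the next batch. It also knows when to stop, so the records are prefix-free.

The ordered partition into blocks is uniform among $N!/(m!)^K\ge(K/e)^N$ possibilities. By Shannon's bound for prefix-free codes, the expected number of comparisons is at least $\frac12N\log(K/e)$. By Lemma 12, it is also at least $N-1$. Dividing by the $2K$ batches, and averaging over the random choices and the orders, proves the theorem. ∎

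Our second bound finds a range of ranks about which a shallow algorithm has learned too little.

**Theorem 14.** *Suppose that an algorithm in this model takes $O(W(n,m))$ expected work on every individual batch. Then inserting some set of $2N$ points into the empty set takes $\Omega(\alpha(N))$ expected depth.*

*Proof.* The first batch inserts all $u_i$ and $v_i$ for $i\le N$. It makes at most $bN$ comparisons in expectation, for a constant $b$. Let $T$ be four times its largest expected depth over all inputs, rounded up. On every input, it ends within $T$ rounds of comparisons with probability at least $3/4$.

Order the keys according to independent uniform values $z_1,\dots,z_N\in[0,1]$, and identify each key with its value. For an interval $J$, define
$$\beta_r(J)=\frac1N\sum_{y=1}^N\Pr[\,z_y\text{ is compared with no key in }J\text{ in rounds }1,\dots,r\mid z_y\in J\,].$$
Then $\beta_0(J)=1$. We claim that if $J$ is divided into $K$ intervals, one of them, $J'$, satisfies
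$$\beta_{r+1}(J')\ge\beta_r(J)-\frac{2b}{K|J|}.\tag{1}$$

To see this, fix $y$, the random choices, and all other values. Suppose that the event in $\beta_r(J)$ holds for one $z_y\in J$. Then the first $r$ rounds have the same outcomes for every $z_y\in J$. So the event holds throughout $J$, and the $d_y$ partners of $z_y$ in round $r+1$ are the same throughout $J$. These partners lie in at most $d_y$ of the $K$ intervals. Hence the average of $\beta_{r+1}(J')$ over the $K$ intervals is at least
$$\beta_r(J)-\frac1{NK}\sum_yE[d_y\mid z_y\in J].$$
The sum is at most $2bN/|J|$, which proves (1).

For integers $x\ge2$, let $f_0(x)=x^2$, and let $f_{s+1}(x)$ be the result of applying $f_s$ to $x$ repeatedly, $x^2$ times. Let $J_s(x)=[1/f_s(x),1/x)$, which has length at least $1/(2x)$. The interval $J_{s+1}(x)$ divides into $x^2$ intervals of the form $J_s(x')$ with $x'\ge x$. For this division, the loss in (1) is at most $4b/x$.

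Let $x_0\ge16bT$ be a sufficiently large constant multiple of $T$, and suppose that $N\ge f_T(x_0)$. Start from $J_T(x_0)$ and apply (1) $T$ times. We obtain $J=[x^{-2},x^{-1})$ with $x\ge x_0$, $x^2\le N$, and $\beta_T(J)\ge3/4$. So, in expectation, at least $N|J|/2\ge N/(4x)$ keys in $J$ finish the first batch without being compared with any key in $J$.

The second batch deletes the points whose values are below $x^{-2}$, if there are any. None of the keys just counted has been compared with a smaller remaining key. By Lemma 12, the second batch makes at least $N/(4x)-1$ comparisons in expectation.

On the other hand, its expected size is $N/x^2\ge1$, and $W$ is concave in $m$. So its expected work is $O((N/x^2)\log x)$. This gives $x=O(\log x)$, which is false for large $x_0$.

Hence $N<f_T(O(T))$. By induction, $f_s$ is bounded by level $O(s+1)$ of the Ackermann hierarchy, so $T=\Omega(\alpha(N))$. ∎

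Randomization is necessary as well. Finding a minimum deterministically with $O(N)$ comparisons takes $\Omega(\log\log N)$ rounds [22], and Lemma 11 transfers this bound to the first batch.

## A Extended Preliminaries

**Minimum.** The minimum of an array of length $s$ can be found in constant depth and $O(s)$ work with failure probability $s^{-\Omega(1)}$ [23]. A failure is easy to detect. We make a constant number of attempts and compare all pairs if they all fail. This gives constant worst-case depth and $O(s)$ expected work.

**Hashing.** For every power of two $M$, there is a family of functions from $O(1)$-word keys to $M$ cells under which two distinct keys collide with probability at most $1/M$. A function can be drawn and evaluated in constant time [6]. We round table sizes up to powers of two.

**Approximate prefix sums.** Given integers $x_1,\dots,x_s\in[0,s]$, one can compute $y_0=0,y_1,\dots,y_s$ with $y_i-y_{i-1}\ge x_i$ and $y_s\le2\sum_i x_i$. This is deterministic and takes constant depth and $O(s^{1+\varepsilon})$ work, for any fixed $\varepsilon>0$ ([12, Theorem 4.2]; see also [14]). We use two consequences, each in constant depth.

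- **Compaction.** An array of length $s$ with $b$ items can be packed into length at most $2b$ in $O(s^2)$ work.
- **Concatenation.** Any $s$ arrays of total length $\ell$ can be copied into one of length at most $4\ell$ in $O(s^2+\ell)$ work. For this, measure their lengths in units of $\lceil\ell_{\max}/s\rceil$, where $\ell_{\max}$ is the largest length. Rounding up adds at most $\ell$ in total.

## B Analysis of Parallel Bags

**Proof of Lemma 7.** No set that we store in a bag depends on the labels or on the outcomes of write conflicts. We may therefore condition on all random choices other than the labels and treat $X$ as fixed.

We first show that two labels agree in their first $i$ bits with probability at most $2^{1-i}$. If they were assigned from different arrays, the later label is uniform and independent of the earlier one. Suppose instead that they come from cells $s\ne s'$ of one array of length $2^\ell$. They cannot agree if $i\ge\ell$. Otherwise, let $2^v$ be the largest power of two dividing $s-s'$. The difference of the new positions is uniform among the $2^{\ell-v-1}$ odd multiples of $2^v$ modulo $2^\ell$. Agreement requires it to lie strictly between $-2^{\ell-i}$ and $2^{\ell-i}$, and at most $2^{\ell-i-v}$ of these multiples do.

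It follows that the bucket sizes $b_u$ of an $i$-bag holding $X$ satisfy
$$E\Big[\sum_u(1+b_u)^2\Big]=O(2^i+|X|^2/2^i).\tag{2}$$

To filter, or to add an array, each bucket removes its rejected points or appends its segment of $O(1)$ cells. It then compacts itself. To find a minimum, we compare all pairs within each bucket and take the minimum of the $2^j$ results. Part 1 follows from (2).

For $j'>j$, each point flags its new bucket. Each flagged bucket copies the old bucket that contains its points, filters the copy, and compacts it. An old bucket of size $b$ is copied at most $\min\{2^{j'-j},b\}$ times, at cost $O(b^2)$ each. With (2), this gives both bounds.

For $j'<j$, each new bucket collects $\sigma=2^{j-j'}$ old ones. Split these into $O(\sqrt\sigma)$ groups of $O(\sqrt\sigma)$ buckets, and let each point flag its group. Concatenate within each flagged group, then concatenate the groups, and compact the result. At most $|X|$ groups are flagged overall. The work is therefore $O(2^j+\sigma|X|+\sum_u b_u^2)$, where the sum is over the new buckets. Applying (2) with $i=j'$ finishes the proof. ∎

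**Proof of Lemma 8.** Each task picks one of $\theta$ cells at random. Let $Y$ be the number of occupied cells among the first $s=\lceil\sqrt\theta\rceil$. Approximate prefix sums give $\hat Y\in[Y,2Y]$ in $O(\theta)$ work, and we accept if $\hat Y\le s/2$.

Rejection implies $Y>s/4$. Since $E[Y]\le sx/\theta$, Markov's inequality gives the first bound. If $x>\theta$, then $E[Y]\ge(1-1/e)s$. Occupancy indicators are negatively associated, so Hoeffding's inequality applies to them [9]. It gives
$$\Pr[Y\le s/2]\le e^{-2(1/2-1/e)^2s}\le e^{-s/30}.\qquad∎$$

**Proof of Lemma 9.** We follow the idea, familiar from [11], of giving more attempts to the keys that remain. There is one task for each of the $x$ keys.

In an **attempt**, we draw a hash function into a scratch table. Each task writes its name to the cell of its key and reads the cell back. If the winning task has the same key, it becomes the leader for that key. The table needs no initialization, and equal keys succeed or fail together. With $y$ tasks and $M$ cells, a key fails with probability at most $y/M$. When several attempts run in parallel, a key uses the first successful one, found by a minimum computation. Its leader allocates the record, and its tasks stop.

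We begin with one attempt on $\lambda N$ cells. Then let
$$s_1=\min\{\lfloor\lambda^{1/4}\rfloor,\lceil\log N\rceil\},\qquad s_{r+1}=\min\{2^{s_r},\lceil\log N\rceil\},$$
where we may assume $N\ge2$. In round $r$, the remaining tasks run the size test with $\theta=\lceil N/s_r^2\rceil$. They then make $4s_r$ independent attempts. The tables have $2\theta$ cells each if the test accepted, and $2N$ cells each otherwise.

We stop after the first round with $s_r=\lceil\log N\rceil$, which is reached in $O(\Delta)$ rounds. If any task remains, we compare all pairs of keys and make the first task with each key its leader. This proves correctness, the depth bound, and the bounds for arbitrary $x$.

Now let $x\le N$. A test accepts more than $\theta$ tasks with probability $O(N^{-5})$. Otherwise, a key survives round $r$ with probability at most $2^{-4s_r}\le s_{r+1}^{-4}$. The first attempt leaves at most $N/\lambda$ tasks in expectation. So, for every $r$, the expected number of tasks entering round $r$ is $O(N/s_r^4)$, and its test rejects with probability $O(s_r^{-2})$.

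Round $r$ therefore takes $O(N/s_r^2)$ expected work and $O(N/s_r)$ expected scratch. Both sum to $O(N)$. The final comparison of all pairs costs $O(N^2)$ and is needed with probability $O(N^{-3})$. ∎

## C Static Algorithms on Bags

MacKenzie and Stout [17] find the closest pair of an array in constant expected time and linear work. We need a version for bags with worst-case depth. It combines Rabin's sampling [20] with one step of the sieve [15].

**Proof of Lemma 10.** We first compute $Z(X,w)$, which is trivial if $w=\infty$. Otherwise, group the IDs of the neighborhood boxes of all points in $G(w)$, using Lemma 9 with $N=4C(4k+1)^k2^j$. With two concurrent writes, the record of each box learns whether the box holds no point, one point, or several. A point that shares its box belongs to $Z(X,w)$ by (G1). Each point $q$ then inspects the singly occupied boxes in its neighborhood, and marks an occupant $p\ne q$ if $\{p,q\}\preceq w$. By (G2), this finds the rest of $Z(X,w)$.

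For the closest pair, let $i=\lfloor j/2\rfloor$. We can solve a subset $Y\subseteq X$ by brute force. We filter it out, convert it to an $i$-bag, let each of its points take a minimum over that bag, and take the least result. By Lemma 7, the expected work after filtering is
$$O\big(2^j(1+|Y|/2^i)^3\big).\tag{3}$$

Form $R$ by sampling each point of $X$ with probability $2^{-i}$. If $|R|<2$, set $w=\infty$. Otherwise, find the closest pair $u$ of $R$ by brute force. Each box of $G(u)$ holds at most one point of $R$. After grouping as above, each point of $X$ pairs itself with the other sampled points in its neighborhood. The least pair found is $w=\min_{p\in R}e_X(p)$, because this minimum is $\preceq u$. Finally, compute $Z(X,w)$, which contains the closest pair of $X$, and solve it by brute force.

Suppose that $|X|\le4C2^j$. Then $|R|$ is binomial with mean $O(2^i)$. List $X$ in increasing order of $e_X(p)$. The set $Z(X,w)$ ends at most one position after the second sampled point, or at the end of the list if there is no such point. So $|Z(X,w)|-1$ is dominated by a sum of two geometric variables of mean $2^i$. Thus $|R|/2^i$ and $|Z(X,w)|/2^i$ have bounded third moments, and (3) gives $O(2^j)$ expected work. For any $X$, each step takes polynomial expected work. ∎

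## D Related Work

**Static closest pair.** Rabin [20] obtained linear expected time using grids and hashing, and Dietzfelbinger et al. [7] gave a complete treatment of his algorithm. The sieve [15] reaches the same bound by repeatedly discarding isolated points. Constant expected depth for the static problem is due to MacKenzie and Stout [17].

**Dynamic closest pair.** Logarithmic sequential update time was achieved by Golin et al. [13], Bespamyatnikh [2], and Chan [4], and in doubling metrics by La and Le [16]. From [13] and [24] we take random thresholds, a grid for each level, and rebuilding when the pair that defines a threshold is destroyed. Our age rule follows the logarithmic method [1], and splitting only the lowest part of the set recalls quickheaps [19]. Constant-depth dynamic algorithms have also been studied for graph problems, for example in [21].

**Lower bounds.** Brodal, Chaudhuri, and Radhakrishnan [3] proved that $t$ amortized comparisons per update can force a find-min operation to make $n/(e2^{2t})-1$ comparisons. Theorem 13 is a counterpart in which the queries are amortized as well. Dietz [5] built heaps in $O(\alpha(n))$ randomized rounds with linearly many comparisons. The search through scales in Theorem 14 resembles the lower bounds for bounded-depth superconcentrators [8]. We do not prove an upper bound matching Theorem 14 for closest pair.
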